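\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\crit}{{2^\sharp}}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title[A priori bounds for critical polyharmonic equations]
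{A short proof of a priori bounds for critical polyharmonic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Carletti and Premoselli on \emph{a priori}
bounds for solutions of bounded energy of the Dirichlet problem
$Lu=|u|^{\crit-2}u$, where $L$ is a lower-order perturbation of $(-\Delta)^k$.
Truncating the nonlinearity at two heights identifies the largest scale of
concentration and splits a solution into two parts, each controlled by linear
elliptic theory. This suffices to conclude with a Pohozaev identity. The proof uses
no Struwe decomposition, no Green's function and no pointwise description of the
blow-up.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the results}

Fix a smooth bounded domain $\Om\subset\R^n$ and integers $1\le k<\frac n2$ and
$0\le p\le k-1$. We consider the operators
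\begin{equation}\label{def:L}
Lu=(-\Delta)^ku+\sum_{l=0}^p(-1)^l\nabla^l\big(A_l(\nabla^lu)\big),
\end{equation}
where $A_l(x)$ is a symmetric bilinear form on $l$-tensors. The coefficients
$\bA=(A_0,\dots,A_p)$ range over the space $\sA_p$ defined by $A_0\in C^1(\oO)$ and
$A_l\in C^l(\oO)$ for $l\ge1$, with norm
\[
\|\bA\|_{\sA_p}=\|A_0\|_{C^1(\oO)}+\sum_{l=1}^p\|A_l\|_{C^l(\oO)}.
\]
Let $\crit=\frac{2n}{n-2k}$. For $\Lambda>0$, we write $\sS_{\bA,\Lambda}$ for the
set of weak solutions, of any sign, of
\begin{equation}\label{eq:main}
Lu=|u|^{\crit-2}u\quad\text{in }\Om,\qquad u\in H^k_0(\Om),
\end{equation}
such that $\int_\Om|\nabla^ku|^2dx\le\Lambda$. Our purpose is to give a short proof
of the following result of Carletti and Premoselli \cite[Theorem 1.1]{CP}.

\begin{theorem}\label{theo:main}
Suppose that $n>6k-4p$ and that $\bA_*\in\sA_p$ satisfies the sign condition
\eqref{cond} below. For every $\Lambda>0$ there is $\delta>0$ with the following
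property. If $\|\bA-\bA_*\|_{\sA_p}<\delta$ and $u\in\sS_{\bA,\Lambda}$, then for
all $1<t<\infty$ and $0<\gamma<1$,
\begin{equation}\label{bound:1}
\|u\|_{W^{2k,t}(\Om)}+\|u\|_{C^{2k-1,\gamma}(\oO)}\le C,
\end{equation}
and, whenever the right-hand side is finite,
\begin{equation}\label{bound:2}
\|u\|_{C^{2k,\gamma}(\oO)}\le C\Big(1+\sum_{l=1}^p\|A_l\|_{C^{l,\gamma}(\oO)}\Big).
\end{equation}
The constant $C$ depends only on $\Om,k,\bA_*,\Lambda,t$ and $\gamma$.
\end{theorem}

Condition \eqref{cond} asks that the quadratic form of the top coefficient $A_p$
have one strict sign on all bubbling profiles. The operator $L$ may have a kernel,
and $A_p$ is not assumed to be pointwise definite.

\begin{remark}\label{rem:norm}
In \cite{CP} the conclusion is stated as a bound in $C^{2k}(\oO)$, with no H\"older
norm of the coefficients. For $p=0$ this is contained in \eqref{bound:2}, where the
sum is empty. For $p\ge1$ that statement needs the small correction made above. The
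coefficients $\nabla^lA_l$ of $L$ are then merely continuous, and
Appendix~\ref{app:example} gives an example in which all the assumptions hold and a
solution does not belong to $C^{2k}$. This concerns only the last step of linear
regularity, and not the absence of blow-up.
\end{remark}

\subsection{Application to Br\'ezis--Nirenberg type problems}

A non-zero constant multiple of the scalar product on $p$-tensors satisfies
\eqref{cond}. We thus recover \cite[Theorem 1.3]{CP}, which for $k=1$ concerns the
problem of Br\'ezis and Nirenberg \cite{BN} in dimensions $n\ge7$.

\begin{corollary}
Let $n>6k-4p$, $\lambda_*\neq0$ and $\Lambda>0$. The solutions $u\in H^k_0(\Om)$ of
\[
(-\Delta)^ku+\lambda(-\Delta)^pu=|u|^{\crit-2}u
\]
with $\int_\Om|\nabla^ku|^2dx\le\Lambda$ are bounded in $C^{2k}(\oO)$, uniformly for
$\lambda$ near $\lambda_*$.
\end{corollary}

\subsection{Discussion of earlier results}

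The case $L=-\Delta-\lambda$ with $\lambda>0$ is due to Devillanova and Solimini
\cite{DS}. They start from Struwe's decomposition \cite{Str} and consider its largest
scale $\mu$. By an iteration based on the comparison principle, they bound $|u|$ by a
sum of two functions controlled in two different Lebesgue spaces. They then estimate
$u$ on an annulus of radius comparable to $\sqrt\mu$ and apply a local Pohozaev
identity.

The comparison principle is not available for $k\ge2$. The proof in \cite{CP}, which
is the only one we know of in the general case, starts from the polyharmonic Struwe
decomposition \cite{Maz} and upgrades it to pointwise estimates on all derivatives of
order less than $2k$. This is done, following \cite{Pre}, by inverting the linearised
operator at an arbitrary bubble-tree in weighted spaces, by induction over the tree,
and then by a fixed-point argument. On closed manifolds, Robert \cite{Rob} obtained
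pointwise bounds from Green's functions of operators with small Hardy potentials.
These pointwise results are of interest in their own right, and we neither use nor
recover them.

\subsection{Strategy of proof and organisation of the paper}

We return to the outline of \cite{DS}, but obtain the estimates differently. On a set
$E$ where $u$ has small $L^\crit$ norm, the nonlinearity is a small potential times
$u$ and can be absorbed into the operator. This is the device of Br\'ezis and Kato
\cite{BK}; see \cite{vdV} for a higher-order version. We use it for two sets.

The first is a band of levels $E=\{M<|u|<T\}$, where $M$ is fixed and $T$ is as large
as smallness allows. We \emph{define} the scale $\mu$ by $T=\mu^{-(n-2k)/2}$. What
remains of the nonlinearity is a bounded function plus a function supported in a set
of measure $O(\mu^n)$. Solving for these two sources separately gives $u=v+w$, with
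bounds on $2k$ derivatives up to the boundary. All concentration at smaller scales is
handled by one application of H\"older's inequality to the second source. This is the
new step, and it replaces both Struwe's decomposition and the analysis of
bubble-trees.

The second set is an annulus of radius comparable to $\sqrt\mu$, on which the energy
turns out to be $o(\mu^{2(k-p)})$. A Pohozaev identity bounds the contribution of
$A_p$ by this energy. On the other hand, \eqref{cond} and the unit cube argument of
Lieb and Lions \cite{Lieb,Lions} show that this contribution has exact order
$\mu^{2(k-p)}$, a contradiction. As in \cite{DS,CP}, the boundary term is given the
right sign by moving the centre of the Pohozaev identity.

Section~\ref{sec:prelim} contains the sign condition and the linear theory. The
splitting is proved in Section~\ref{sec:split}, and Theorem~\ref{theo:main} in
Section~\ref{sec:proof}. The appendices contain the Pohozaev computation and the
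example announced in Remark~\ref{rem:norm}.

\section{Preliminary results}\label{sec:prelim}

We fix $\bA_*$ and $\Lambda$, and we set
\[
m=\frac{n-2k}2,\qquad s=k-p,\qquad \theta=m-\frac14 .
\]
Thus $\crit=n/m$. The assumption $n>6k-4p$ reads $2m\ge4s+1$, so that
\begin{equation}\label{eq:dim}
\theta>2s.
\end{equation}
We write $a\lesssim b$ when $a\le Cb$ with $C$ independent of the solution, of $\bA$
near $\bA_*$, and of the index of any sequence. Functions in $H^k_0(\Om)$ are extended
by zero, and $\nu$ is the outer unit normal to $\dO$.

\subsection{Limiting equations and the sign condition}

For an open set $\Om_\infty\subset\R^n$, let $D^{k,2}(\Om_\infty)$ be the completion
of $C_c^\infty(\Om_\infty)$ for the norm $\|\nabla^k\cdot\|_{L^2}$. A \emph{profile at}
$x_0\in\oO$ is a non-zero weak solution of
\begin{equation}\label{eq:limit}
(-\Delta)^kU=|U|^{\crit-2}U\quad\text{in }\Om_\infty,\qquad U\in D^{k,2}(\Om_\infty),
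\end{equation}
where either $\Om_\infty=\R^n$, or $x_0\in\dO$ and $\Om_\infty$ is a translate of the
tangent half-space $\{y:\langle y,\nu(x_0)\rangle<0\}$. Testing \eqref{eq:limit} with
$U$ and using Sobolev's inequality gives
\begin{equation}\label{eq:gap}
\int_{\Om_\infty}|U|^\crit dy\ge c(n,k)>0.
\end{equation}
When $\nabla^pU\in L^2$ we put
\[
I(x_0,U)=\int_{\Om_\infty}A_{p,*}(x_0)(\nabla^pU,\nabla^pU)\,dy,
\]
where $A_{p,*}$ is the last component of $\bA_*$. The sign condition of \cite{CP} is
that, for some $\kappa\in\{-1,1\}$,
\begin{equation}\label{cond}
\kappa\,I(x_0,U)>0\quad\text{for all $x_0\in\oO$ and all profiles $U$ at $x_0$ with
$\nabla^pU\in L^2$.}
\end{equation}

\begin{remark}
In \cite{CP} the half-space is written $\{y_1>0\}$, and the boundary charts identify
it isometrically with the tangent half-space. We read $A_{p,*}(x_0)$ through this
identification, as the change of variables in \cite[Section 6]{CP} requires.
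Condition \eqref{cond} is the resulting coordinate-free formulation.
\end{remark}

\begin{lemma}\label{lem:profile}
Let $\bA_\al\to\bA_*$, $u_\al\in\sS_{\bA_\al,\Lambda}$, $x_\al\in\R^n$ and
$0<\mu_\al\to0$. Suppose that $\mu_\al^mu_\al(x_\al+\mu_\al\,\cdot)$ converges weakly
in $D^{k,2}(\R^n)$ to $U\ne0$. Then, along a subsequence, $x_\al\to x_0\in\oO$ and $U$
is a profile at $x_0$.
\end{lemma}

\begin{proof}
Since $U\neq0$, we have $\dist(x_\al,\Om)=O(\mu_\al)$. Along a subsequence,
$x_\al\to x_0\in\oO$ and the domains $(\Om-x_\al)/\mu_\al$ converge locally to a set
$\Om_\infty$. This set is $\R^n$ if $\dist(x_\al,\dO)/\mu_\al\to\infty$, and a
translate of the tangent half-space at $x_0$ if this ratio stays bounded. The function
$U$ vanishes a.e.\ outside $\Om_\infty$, hence belongs to $D^{k,2}(\Om_\infty)$
(translate inwards, cut off and mollify). In the rescaled weak formulation the term
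containing $A_{l,\al}$ carries the factor $\mu_\al^{2(k-l)}\to0$, and the nonlinear
term passes to the limit by Rellich's theorem. This gives \eqref{eq:limit}.
\end{proof}

\subsection{Estimates for linear equations}

Let $W^{2k,t}_D=W^{2k,t}(\Om)\cap W^{k,t}_0(\Om)$. Besides the Sobolev and Rellich
theorems, the proof relies only on the following classical result; see \cite{ADN} and
\cite[Chapter 2]{GGS}.

\begin{theorem}\label{theo:ADN}
For $1<t<\infty$, the operator $(-\Delta)^k:W^{2k,t}_D\to L^t(\Om)$ is an isomorphism.
For $0<\gamma<1$, its inverse is bounded from $C^{0,\gamma}(\oO)$ to
$C^{2k,\gamma}(\oO)$.
\end{theorem}

Let $\|\bA-\bA_*\|_{\sA_p}\le1$. By interpolation between $L^2$ and $H^k_0$, we can
fix $K>0$ such that $L+K$ is coercive on $H^k_0(\Om)$ for all these $\bA$. The
operator $L-(-\Delta)^k$ has order at most $2k-2$, and its coefficients are bounded by
$C\|\bA\|_{\sA_p}$. Finitely many applications of Theorem~\ref{theo:ADN} and of
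Sobolev's inequality therefore show the following. If $1<t_0,t<\infty$,
$\vp\in W_D^{2k,t_0}$ and $(L+K)\vp\in L^t$, then $\vp\in W^{2k,t}_D$ and
\begin{equation}\label{eq:boot}
\|\vp\|_{W^{2k,t}}\le C(t_0,t)\big(\|(L+K)\vp\|_{L^t}+\|\vp\|_{W^{2k,t_0}}\big).
\end{equation}

It is convenient to index these spaces by their scaling. For $\sigma$ in the finite
set $\Sigma=\frac14\mathbb Z\cap[-\theta,\theta]$, we let
\[
X_\sigma=W^{2k,t}_D,\qquad Y_\sigma=L^t(\Om),\qquad\text{where }
t=\frac n{m+2k+\sigma}\in\Big(1,\frac n{2k}\Big).
\]
A concentrated bump $\mu^{-m}\vp((x-x_0)/\mu)$ has norm of order $\mu^\sigma$ in
$X_\sigma$. The spaces increase with $\sigma$, and $X_0\subset H^k_0(\Om)$. Sobolev's
inequality takes the form
\begin{equation}\label{eq:sob}
\|\nabla^l\vp\|_{L^{n/(m+l+\sigma)}(\Om)}\lesssim\|\vp\|_{X_\sigma},
\qquad0\le l\le2k.
\end{equation}
If $B$ is a ball of radius $r$, H\"older's inequality then gives
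\begin{equation}\label{eq:hol}
\|\nabla^l\vp\|_{L^{n/\tau}(\Om\cap B)}\lesssim r^{\tau-m-l-\sigma}\|\vp\|_{X_\sigma}
\qquad\text{if }m+l+\sigma\le\tau\le n,
\end{equation}
and in particular
\begin{equation}\label{eq:L2}
\|\nabla^l\vp\|_{L^2(\Om\cap B)}\lesssim r^{k-l-\sigma}\|\vp\|_{X_\sigma}
\qquad\text{if }l+\sigma\le k.
\end{equation}

\begin{lemma}\label{lem:lin}
There are $\delta_0,\ve\in(0,1)$ such that the following holds. Let
$\|\bA-\bA_*\|_{\sA_p}\le\delta_0$, let $u\in\sS_{\bA,\Lambda}$, and let
$E\subset\Om$ be a measurable set with
\begin{equation}\label{eq:small}
\int_E\max(1,|u|)^\crit dx\le\ve .
\end{equation}
Then, for every $\sigma\in\Sigma$, the operator
\[
P_E=L+K-\big(K+|u|^{\crit-2}\big)\one_E
\]
is an isomorphism from $X_\sigma$ onto $Y_\sigma$, and
$\|\vp\|_{X_\sigma}\lesssim\|P_E\vp\|_{Y_\sigma}$. Moreover $u\in X_0$ and
\begin{equation}\label{eq:PE}
P_Eu=g\one_{\Om\setminus E},\qquad\text{where }g=Ku+|u|^{\crit-2}u
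\text{ satisfies }\|g\|_{Y_0}\lesssim1.
\end{equation}
\end{lemma}

\begin{proof}
Let $L_*$ be the operator with coefficients $\bA_*$. The map
$L_*+K:X_\sigma\to Y_\sigma$ is a compact perturbation of the isomorphism
$(-\Delta)^k$. Its kernel lies in $H^k_0(\Om)$ by \eqref{eq:boot}, and is thus trivial
by coercivity. Hence it is an isomorphism. By \eqref{eq:small}, the potential
$(K+|u|^{\crit-2})\one_E$ has norm at most $(K+1)\ve^{2k/n}$ in $L^{n/(2k)}$.
H\"older's inequality and \eqref{eq:sob} give
\[
\|P_E-(L_*+K)\|_{X_\sigma\to Y_\sigma}\le C(\delta_0+\ve^{2k/n}).
\]
Since $\Sigma$ is finite, the first assertion follows for small $\delta_0$ and $\ve$.

The bound on $g$ holds because $u$ is bounded in $L^\crit$ and
$Y_0=L^{\crit/(\crit-1)}$. Taking $E=\emptyset$, we find $\vp\in X_0\subset H^k_0(\Om)$
with $(L+K)\vp=g$. Coercivity gives $\vp=u$, and \eqref{eq:PE} follows.
\end{proof}

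The numbers $\delta_0$ and $\ve$ are now fixed, and in
Sections~\ref{sec:split} and~\ref{sec:proof} all coefficients are within $\delta_0$
of $\bA_*$.

\section{Global integral estimates for the blow-up}\label{sec:split}

We say that $(u_\al)_{\al\in\mathbb N}$ is a \emph{blowing-up sequence} if
\begin{equation}\label{eq:blowup}
u_\al\in\sS_{\bA_\al,\Lambda},\qquad\bA_\al\to\bA_*\text{ in }\sA_p,\qquad
\int_{\{|u_\al|>\al\}}|u_\al|^\crit dx>\ve .
\end{equation}
This section proves the following description of such sequences.

\begin{theorem}\label{theo:split}
Let $(u_\al)$ be a blowing-up sequence. Along a subsequence, there are positive
numbers $\mu_\al\to0$ and a splitting $u_\al=v_\al+w_\al$ such that
\begin{equation}\label{eq:upper}
\|v_\al\|_{X_{-\theta}}\lesssim1,\qquad
\|w_\al\|_{X_\sigma}\lesssim\mu_\al^\sigma\quad\text{for all }\sigma\in\Sigma,\
\sigma\ge0,
\end{equation}
and
\begin{equation}\label{eq:lower}
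\|\nabla^pw_\al\|_{L^2(\Om)}\gtrsim\mu_\al^s .
\end{equation}
\end{theorem}

\subsection{Truncation at two heights}

\begin{lemma}\label{lem:trunc}
Let $u\in\sS_{\bA,\Lambda}$ and $1\le M<T\le\infty$ satisfy
\[
\int_{\{M<|u|<T\}}|u|^\crit dx\le\ve.
\]
\begin{enumerate}
\item[(i)] If $T=\mu^{-m}<\infty$, then $u=v+w$, where
$\|v\|_{X_{-\theta}}\lesssim M^{\crit-1}$ and $\|w\|_{X_\sigma}\lesssim\mu^\sigma$ for
all $\sigma\ge0$ in $\Sigma$.
\item[(ii)] If $T=\infty$, then $\|u\|_{W^{2k,t}}\le C(M,t)$ for all $1<t<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $E=\{M<|u|<T\}$ satisfies \eqref{eq:small}. By \eqref{eq:PE} we have $u=v+w$
with
\[
v=P_E^{-1}\big(g\one_{\{|u|\le M\}}\big),\qquad
w=P_E^{-1}\big(g\one_{\{|u|\ge T\}}\big).
\]
The inverses for different values of $\sigma$ agree, because the spaces are nested.
The first source is bounded pointwise by $(K+1)M^{\crit-1}$, which gives the estimate
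on $v$. In case (i), the set $\{|u|\ge T\}$ has measure at most $CT^{-\crit}=C\mu^n$.
For $\sigma\ge0$, H\"older's inequality yields
\[
\|w\|_{X_\sigma}\lesssim\|g\one_{\{|u|\ge T\}}\|_{Y_\sigma}
\le\big|\{|u|\ge T\}\big|^{\sigma/n}\|g\|_{Y_0}\lesssim\mu^\sigma .
\]

In case (ii), $u=v$ is bounded in $X_{-\theta}$, hence in $L^{4n}$ by \eqref{eq:sob}.
Since $m>2$, we have $\crit-1=1+2k/m\le2k$, so $g=(L+K)u$ is bounded in $L^{2n/k}$. By
\eqref{eq:boot}, $u$ is bounded in $W^{2k,2n/k}\subset L^\infty$. A second application
of \eqref{eq:boot} concludes the proof.
\end{proof}

Any single solution satisfies the assumption of (ii) for some $M$. Every solution
therefore belongs to $W^{2k,t}_D$ for all $t<\infty$.

\subsection{Proof of Theorem \ref{theo:split}}

Along a subsequence, $u_\al$ converges a.e.\ to some $u_0\in L^\crit(\Om)$. Fix
$M\ge1$ with $\int_{\{|u_0|\ge M\}}|u_0|^\crit dx<\ve/2$. For each fixed $R>M$, the
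reverse Fatou lemma for bounded functions gives
\[
\limsup_{\al\to\infty}\int_{\{M<|u_\al|\le R\}}|u_\al|^\crit dx<\frac\ve2 .
\]
For $\al\ge M$, let $T_\al$ be the supremum of the numbers $T>M$ such that the
integral of $|u_\al|^\crit$ over $\{M<|u_\al|<T\}$ is at most $\ve$. It is finite by
\eqref{eq:blowup}, and
\[
\int_{\{M<|u_\al|<T_\al\}}|u_\al|^\crit dx\le\ve\le
\int_{\{M<|u_\al|\le T_\al\}}|u_\al|^\crit dx .
\]
Consequently, for each $R>M$ and all large $\al$,
\begin{equation}\label{eq:mass}
\int_{\{R<|u_\al|\le T_\al\}}|u_\al|^\crit dx\ge\frac\ve2 .
\end{equation}
In particular $T_\al\to\infty$. We set $\mu_\al=T_\al^{-1/m}$, and
Lemma~\ref{lem:trunc}(i) gives \eqref{eq:upper}.

To prove \eqref{eq:lower}, let $b=\frac n{m+s}=\frac{2n}{n-2p}$. Then $b<\crit<4n$ and
$T_\al^{\crit-b}=\mu_\al^{-sb}$. Since $|u_\al|\le2\max(|v_\al|,|w_\al|)$, we have
\[
|u_\al|^\crit\le R^{\crit-4n}|2v_\al|^{4n}+\mu_\al^{-sb}|2w_\al|^b
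\qquad\text{on }\{R<|u_\al|\le T_\al\}.
\]
We integrate, using \eqref{eq:mass}, the bound $\|v_\al\|_{L^{4n}}\lesssim1$ and
Sobolev's inequality $\|w_\al\|_{L^b}\lesssim\|\nabla^pw_\al\|_{L^2}$. This gives
\[
\frac\ve2\le CR^{\crit-4n}+C\big(\mu_\al^{-s}\|\nabla^pw_\al\|_{L^2}\big)^b
\]
for large $\al$, with $C$ independent of $R$. Choosing $R$ large proves
\eqref{eq:lower}. \qed

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

We show that there is no blowing-up sequence. Suppose that $(u_\al)$ is one, let
$\mu_\al,v_\al,w_\al$ be given by Theorem~\ref{theo:split}, and put
\[
r_\al=\sqrt{\mu_\al}.
\]
We pass to subsequences without changing notation. The first lemma provides the main
term of the Pohozaev identity, and the second controls the error.

\begin{lemma}\label{lem:main}
There are points $x_\al\in\R^n$ such that, for every non-negative
$\eta\in C_c^\infty(\R^n)$ with $\eta(0)=1$, the functions
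$\eta_\al=\eta((\cdot-x_\al)/r_\al)$ satisfy
\[
\liminf_{\al\to\infty}\ \kappa\,\mu_\al^{-2s}
\int_\Om\eta_\al A_{p,\al}(\nabla^pw_\al,\nabla^pw_\al)\,dx>0.
\]
\end{lemma}

\begin{proof}
For $y\in\R^n$, let
\[
U_\al(y)=\mu_\al^mu_\al(\mu_\al y),\qquad
G_\al(y)=\mu_\al^{m+p}(\nabla^pw_\al)(\mu_\al y).
\]
The sequence $(U_\al)$ is bounded in $D^{k,2}(\R^n)$, and $\|G_\al\|_{L^2}\gtrsim1$ by
\eqref{eq:lower}. Define $t\in(1,2)$ by $\frac nt=\frac n2+\frac14$. We apply
\eqref{eq:sob} and \eqref{eq:upper} with $(l,\sigma)=(p,s+\frac14)$ and
$(l,\sigma)=(p+1,s-\frac34)$. Since $w_\al\in H^k_0(\Om)$ and $p+1\le k$, this shows
that $(G_\al)$ is bounded in $W^{1,t}(\R^n)$. Sobolev's inequality on the unit cubes
$Q$ of the integer lattice gives
\begin{equation}\label{eq:cubes}
\sum_Q\|G_\al\|_{L^2(Q)}^t\lesssim1 .
\end{equation}
In particular $(G_\al)$ is bounded in $L^2(\R^n)$.

By \eqref{eq:L2}, the difference
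$\nabla^pU_\al-G_\al=\mu_\al^{m+p}(\nabla^pv_\al)(\mu_\al\,\cdot)$ has $L^2$ norm
$O(\mu_\al^\theta)$ on every unit ball. Rellich's theorem then shows that, for any
points $y_\al$,
\begin{equation}\label{eq:loc}
U_\al(y_\al+\cdot)\rightharpoonup U\text{ in }D^{k,2}(\R^n)
\quad\Longrightarrow\quad
G_\al(y_\al+\cdot)\to\nabla^pU\text{ in }L^2_{\rm loc}(\R^n).
\end{equation}
In that case $\nabla^pU\in L^2(\R^n)$.

Consider, along all possible subsequences, families of $N\ge0$ sequences
$(y^1_\al),\dots,(y^N_\al)$ such that
\[
|y^i_\al-y^j_\al|\to\infty\quad\text{for }i\ne j,\qquad
U_\al(y^i_\al+\cdot)\rightharpoonup U^i\neq0.
\]
By Lemma~\ref{lem:profile} each $U^i$ is a profile. Lower semicontinuity on disjoint
balls gives $\sum_i\int|U^i|^\crit\le\liminf\int|u_\al|^\crit$, so $N$ is bounded by
\eqref{eq:gap}. We choose a subsequence and a family for which $N$ is maximal, and we
let
\[
F_{\al,R}=\R^n\setminus\bigcup_{i=1}^NB(y^i_\al,R),\qquad
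\omega(R)=\limsup_{\al\to\infty}\ \sup_{Q\cap F_{\al,R}\ne\emptyset}
\|G_\al\|_{L^2(Q)} .
\]
Then $\omega(R)\to0$ as $R\to\infty$. Otherwise, along a subsequence, there would be
cubes $Q_\al$ whose distance to every $y^i_\al$ tends to infinity and such that
$\|G_\al\|_{L^2(Q_\al)}\gtrsim1$. By \eqref{eq:loc}, their centres could be added to
the family, against maximality. Now \eqref{eq:cubes} gives
\begin{equation}\label{eq:tail}
\limsup_{\al\to\infty}\int_{F_{\al,R}}|G_\al|^2dy\le C\omega(R)^{2-t}
\longrightarrow0\qquad\text{as }R\to\infty.
\end{equation}
Since $\|G_\al\|_{L^2}\gtrsim1$, it follows that $N\ge1$.

Let $x^i_\al=\mu_\al y^i_\al$ and $x_\al=x^1_\al$. By Lemma~\ref{lem:profile} we may
assume that $x^i_\al\to x^i$ and that $U^i$ is a profile at $x^i$. For fixed $R$, we
have $A_{p,\al}=A_{p,*}(x^i)+o(1)$ uniformly on $\Om\cap B(x^i_\al,R\mu_\al)$. On the
same set $\eta_\al=\eta_\al(x^i_\al)+o(1)$, because $\mu_\al/r_\al\to0$. Hence
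\eqref{eq:loc} and \eqref{eq:tail} yield
\[
\mu_\al^{-2s}\int_\Om\eta_\al A_{p,\al}(\nabla^pw_\al,\nabla^pw_\al)\,dx
=\sum_{i=1}^N\eta_\al(x^i_\al)\,I(x^i,U^i)+o(1).
\]
The weights $\eta_\al(x^i_\al)$ are non-negative and the first equals $1$, so the
lemma follows from \eqref{cond}.
\end{proof}

For a function $u$, a cut-off function $\eta$ and $r>0$, we write
\begin{equation}\label{def:E}
\sE(u,\eta,r)=\int_{\Om\cap\supp\nabla\eta}
\Big(|u|^\crit+\sum_{l=0}^kr^{2(l-k)}|\nabla^lu|^2\Big)dx .
\end{equation}

\begin{lemma}\label{lem:annulus}
Along a subsequence, the function $\eta$ in Lemma~\ref{lem:main} can be chosen so that
$\sE(u_\al,\eta_\al,r_\al)\lesssim\mu_\al^\theta$.
\end{lemma}

\begin{proof}
The integrals $\int_\Om\max(1,|u_\al|)^\crit dx$ are bounded. By the pigeonhole
principle there is an integer $j\ge1$ such that, along a subsequence,
\[
E_\al=\Om\cap\{jr_\al<|x-x_\al|<(j+1)r_\al\}
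\]
satisfies \eqref{eq:small}. We take $\eta\ge0$ equal to $1$ for $|y|\le j+\frac13$ and
to $0$ for $|y|\ge j+\frac23$. For $\sigma=0,\frac14,\dots,\theta$ we fix functions
$\zeta_\sigma\in C_c^\infty(\{j<|y|<j+1\})$ such that $\zeta_0=1$ near
$\supp\nabla\eta$ and $\zeta_{\sigma+1/4}=1$ near $\supp\zeta_\sigma$. We drop the
index $\al$, set $\chi_\sigma=\zeta_\sigma((\cdot-x_\al)/r)$, and claim that
\begin{equation}\label{eq:ind}
\|\chi_\sigma u\|_{X_\sigma}\lesssim r^{\theta+\sigma}
\qquad\text{for }\sigma=\theta,\theta-\tfrac14,\dots,0.
\end{equation}

For $\sigma=\theta$, Leibniz's rule, \eqref{eq:hol} with $\tau=m+2k+\theta$, and
\eqref{eq:upper} give
\[
\|\chi_\theta u\|_{X_\theta}\lesssim r^{2\theta}\|v\|_{X_{-\theta}}+\|w\|_{X_\theta}
\lesssim r^{2\theta}+\mu^\theta=2r^{2\theta}.
\]
Suppose that \eqref{eq:ind} holds for $\sigma'=\sigma+\frac14$. By \eqref{eq:PE},
$P_Eu=0$ in $E$, and therefore
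\[
P_E(\chi_\sigma u)=[L,\chi_\sigma]u=[L,\chi_\sigma](\chi_{\sigma'}u).
\]
The commutator has order at most $2k-1$, and its coefficients of order $l$ are
$O(r^{l-2k})$. By Lemma~\ref{lem:lin} and \eqref{eq:hol} with $\tau=m+2k+\sigma$,
\[
\|\chi_\sigma u\|_{X_\sigma}
\lesssim\sum_{l=0}^{2k-1}r^{l-2k}\|\nabla^l(\chi_{\sigma'}u)\|_{Y_\sigma}
\lesssim r^{-1/4}\|\chi_{\sigma'}u\|_{X_{\sigma'}}\lesssim r^{\theta+\sigma}.
\]
This proves \eqref{eq:ind}. Finally, \eqref{eq:sob} and \eqref{eq:L2} with $\sigma=0$
show that
\[
\sE(u,\eta_\al,r)\lesssim\|\chi_0u\|_{X_0}^\crit+\|\chi_0u\|_{X_0}^2
\lesssim r^{2\theta}=\mu^\theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $\eta_\al$ be given by Lemma~\ref{lem:annulus}. It is supported in a ball $B_\al$
of centre $x_\al$ and radius $O(r_\al)$. If $B_\al$ does not meet $\dO$, let
$\xi_\al=x_\al$. Otherwise, pick $z_\al\in B_\al\cap\dO$ and let
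$\xi_\al=z_\al-\kappa r_\al\nu(z_\al)$. Since $\dO$ is smooth, we then have, for large
$\al$,
\[
\kappa\langle x-\xi_\al,\nu(x)\rangle=r_\al+O(r_\al^2)>0
\qquad\text{on }B_\al\cap\dO.
\]
We apply Proposition~\ref{prop:poho} below with centre $\xi_\al$ and multiply by
$\kappa$. In both cases the boundary term is non-negative. With
Lemma~\ref{lem:annulus} and \eqref{eq:dim} we obtain
\begin{equation}\label{eq:final}
\kappa\sum_{l=0}^p\int_\Om\eta_\al\widetilde A_{l,\al}(\nabla^lu_\al,\nabla^lu_\al)\,dx
\le C\mu_\al^\theta=o(\mu_\al^{2s}),
\end{equation}
where $\widetilde A_{l,\al}=(k-l)A_{l,\al}+O(r_\al)$ in $\Om\cap B_\al$. For
$0\le l\le p$, estimates \eqref{eq:L2} and \eqref{eq:upper}, with $\sigma=-\theta$ and
$\sigma=s$ respectively, give
\[
\|\nabla^lv_\al\|_{L^2(\Om\cap B_\al)}\lesssim r_\al^\theta=o(\mu_\al^s),\qquad
\|\nabla^lw_\al\|_{L^2(\Om\cap B_\al)}\lesssim r_\al^{p-l}\mu_\al^s .
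\]
Thus \eqref{eq:final} reduces to
\[
\kappa s\int_\Om\eta_\al A_{p,\al}(\nabla^pw_\al,\nabla^pw_\al)\,dx\le o(\mu_\al^{2s}),
\]
which contradicts Lemma~\ref{lem:main}.

No sequence satisfies \eqref{eq:blowup}. Hence there are $\delta\in(0,\delta_0)$ and
$M\ge1$ such that
\[
\int_{\{|u|>M\}}|u|^\crit dx\le\ve\qquad\text{whenever }
\|\bA-\bA_*\|_{\sA_p}<\delta\text{ and }u\in\sS_{\bA,\Lambda}.
\]
Lemma~\ref{lem:trunc}(ii) and Sobolev's embedding give \eqref{bound:1}. By
\eqref{eq:main} and \eqref{bound:1}, the $C^{0,\gamma}(\oO)$ norm of $(-\Delta)^ku$ is
bounded by the right-hand side of \eqref{bound:2}. The Schauder estimate in
Theorem~\ref{theo:ADN} then gives \eqref{bound:2}.
\end{proof}

\appendix

\section{A localised Pohozaev identity}

The following is a version with a cut-off function of the classical identity of
Pohozaev and Pucci--Serrin \cite{PS}. The quantity $\sE$ is defined in \eqref{def:E}.

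\begin{proposition}\label{prop:poho}
Let $u$ solve \eqref{eq:main} and belong to $W^{2k,t}_D$ for all $t<\infty$. Let
$\xi\in\R^n$, $0<r\le1$, and let $\eta\in C_c^\infty(B(\xi,C_0r))$ satisfy
$|\nabla^i\eta|\le C_0r^{-i}$ for $0\le i\le k$. Set
$\widetilde A_l=(k-l)A_l+\frac12(x-\xi)\cdot\nabla A_l$. Then
\[
\bigg|\frac12\int_{\dO}\eta\langle x-\xi,\nu\rangle|\nabla^ku|^2dS
+\sum_{l=0}^p\int_\Om\eta\widetilde A_l(\nabla^lu,\nabla^lu)\,dx\bigg|
\le C\,\sE(u,\eta,r),
\]
where $C$ depends only on $n$, $k$, $C_0$ and a bound on $\|\bA\|_{\sA_p}$.
\end{proposition}

\begin{proof}
Let $\beta=\int_{\dO}\eta\langle x-\xi,\nu\rangle|\nabla^ku|^2dS$, and let
\[
Z=mu+(x-\xi)\cdot\nabla u,\qquad\vp=\eta Z\in H^k(\Om)\cap H^{k-1}_0(\Om).
\]
The derivatives of $u$ of order at most $k-1$ vanish on $\dO$, and so do their
tangential derivatives. Hence, on $\dO$,
\[
\nabla^{k-1}\vp=\eta\langle x-\xi,\nu\rangle\,\partial_\nu\nabla^{k-1}u,\qquad
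|\partial_\nu\nabla^{k-1}u|=|\nabla^ku|.
\]
We multiply \eqref{eq:main} by $\vp$ and integrate by parts. Only the $k$-th
integration in the leading term produces a boundary integral, and we get
\begin{equation}\label{eq:test}
\int_\Om\langle\nabla^ku,\nabla^k\vp\rangle dx-\beta
+\sum_{l=0}^p\int_\Om A_l(\nabla^lu,\nabla^l\vp)\,dx=\int_\Om|u|^{\crit-2}u\vp\,dx.
\end{equation}
For $l\le k$, the difference $\nabla^l\vp-\eta\nabla^lZ$ is supported in
$\supp\nabla\eta$ and is bounded by $C\sum_{i\le l}r^{i-l}|\nabla^iu|$. Replacing each
$\nabla^l\vp$ by $\eta\nabla^lZ$ in \eqref{eq:test} thus causes an error $O(\sE)$.
Since $\nabla^lZ=(m+l)\nabla^lu+(x-\xi)\cdot\nabla\nabla^lu$ and $m+k=\frac n2$, we
have
\begin{align*}
\langle\nabla^ku,\nabla^kZ\rangle&=\tfrac12\dv\big((x-\xi)|\nabla^ku|^2\big),\\
A_l(\nabla^lu,\nabla^lZ)&=\tfrac12\dv\big((x-\xi)A_l(\nabla^lu,\nabla^lu)\big)
-\widetilde A_l(\nabla^lu,\nabla^lu),\\
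|u|^{\crit-2}uZ&=\tfrac1{\crit}\dv\big((x-\xi)|u|^\crit\big).
\end{align*}
Integrated against $\eta$, the first divergence gives $\frac\beta2+O(\sE)$. The others
give $O(\sE)$, because their vector fields vanish on $\dO$. Substituting in
\eqref{eq:test} proves the proposition.
\end{proof}

\section{On the norm in Theorem \ref{theo:main}}\label{app:example}

This appendix justifies Remark~\ref{rem:norm} and is not used in the proof. It adapts
the classical example of a function with continuous Laplacian and unbounded second
derivatives.

\begin{proposition}
Let $k=2$, $p=1$ and $n=9$, so that $n>6k-4p$. There is $\bA_*\in\sA_1$ satisfying
\eqref{cond} for which \eqref{eq:main} has a solution with unbounded fourth
derivatives.
\end{proposition}

\begin{proof}
Let $\psi$ minimise $\int_\Om|\Delta\psi|^2/\int_\Om|\nabla\psi|^2$ over
$H^2_0(\Om)\setminus\{0\}$. Then $\psi\in C^\infty(\oO)$ and
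$\Delta^2\psi+\lambda\Delta\psi=0$ for some $\lambda>0$. After a translation,
$\nabla\psi$ does not vanish on the closure of a small ball $B\Subset\Om$ centred at
$0$. Take $\chi\in C_c^\infty(B)$ equal to $1$ near $0$, and let
\[
h(x)=\chi(x)\,x_1x_2x_3x_4\,\log\log\frac1{|x|}.
\]
The derivatives of order $i\ge1$ of $\log\log(1/|x|)$ are $o(|x|^{-i})$ at $0$, and
$x_1x_2x_3x_4$ is harmonic. Therefore $h\in C^3$ and $\Delta h\in C^2$, while
$\partial_1\partial_2\partial_3\partial_4h$ is unbounded.

For small $a>0$, let $u=\psi+ah$ and $F=a\nabla(\Delta h+\lambda h)\in C^1_c(B)$, and
let $e=\nabla u/|\nabla u|^2$ in $B$. We define $\bA_*=(A_0,A_1)$ by
\[
A_0=|u|^{8/5},\qquad
A_1=-\lambda\,\mathrm{Id}+F\otimes e+e\otimes F-\langle F,\nabla u\rangle\,e\otimes e,
\]
with $A_1=-\lambda\,\mathrm{Id}$ outside $B$. Both coefficients belong to $C^1(\oO)$.
For small $a$ the symmetric matrix $A_1$ is negative definite everywhere, so
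\eqref{cond} holds. Since $A_1\nabla u=-\lambda\nabla u+F$, we have
\[
\Delta^2u-\dv(A_1\nabla u)=\Delta^2u+\lambda\Delta u-\dv F=0 .
\]
As $\crit-2=\frac85$, this means that $Lu=A_0u=|u|^{\crit-2}u$.
\end{proof}

\end{document}
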